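# A short proof of the Bass–Quillen conjecture for torsors over valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Liu proved the Bass–Quillen conjecture for torsors over an ind-smooth algebra $A$ over a Prüfer ring $R$, under totally isotropic reductive $R$-groups. We give a direct proof. After an étale change of coordinates and a rescaling of the polynomial variable, the torsor is trivial away from a monic polynomial, so Horrocks' theorem applies. The argument also gives the Zariski form of the theorem for groups defined only over $A$.

## 1. Introduction

A ring is *Prüfer* if its local rings are valuation rings. An algebra is *ind-smooth* if it is a filtered colimit of smooth algebras. A reductive group scheme $G$ is *totally isotropic* if, over each local ring of the base, every simple group $G_i$ in the canonical decomposition $G^{\rm ad}=\prod \operatorname{Res}(G_i)$ contains $\mathbb G_m$. This property is stable under base change.

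**Theorem A** (Guo–Liu [GL25]). *Let $A$ be ind-smooth over a Prüfer ring $R$, and let $G$ be a totally isotropic reductive $R$-group scheme. For every $N$, pullback gives bijections*
$$H^1_{\rm Zar}(A,G)\xrightarrow{\sim}H^1_{\rm Zar}(\mathbb A^N_A,G),\qquad H^1_{\rm Nis}(A,G)\xrightarrow{\sim}H^1_{\rm Nis}(\mathbb A^N_A,G),$$
*and the Zariski and Nisnevich sets coincide.*

### Earlier work

For $\mathrm{GL}_n$, the theorem extends results of Quillen, Suslin, Lindel [Lin81], Popescu and Lequain–Simis [LS80]. For regular rings containing a field, it is due to Asok–Hoyois–Wendt [AHW] for constant groups and to Stavrova [Sta22] in general. Česnavičius [Čes24] gave another proof of that case.

To my knowledge, [GL25] is the only previous proof of Theorem A. It reduces to valuation rings of finite rank and then treats three cases in turn:

1. polynomial rings, by a double induction on the rank and the number of variables;
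2. their localizations, by inverse patching;
3. smooth algebras, by a second double induction.

It relies on the theorem over fields, on purity over Prüfer bases [GL24], and on the presentation lemma and the Grothendieck–Serre theorem of [GL23].

### What is new

The proof below has no reduction to finite rank, no separate polynomial case, and neither double induction. It does not use the theorem over fields, and it quotes no result of [GL23], [GL24] or [GL25].

Let $A$ be a local ring of a smooth scheme over a valuation ring $V$. Let $E$ be a generically trivial torsor over $A[t]$ that is trivial at $t=0$. There are two steps.

* The localization $W=A_{\mathfrak m_VA}$ is a valuation ring, so $E_{W[t]}$ extends to $\mathbb P^1_W$ and is therefore trivial. Thus $E$ is trivial over $A[1/f][t]$ for some $f\notin\mathfrak m_VA$ (§4).
* In suitable étale coordinates, $f$ divides a polynomial $P$ that is monic in the last coordinate $u$. Rescaling $t$ extends $E$ over the whole $u$-line *while keeping it trivial away from $P$*. Horrocks' theorem in the variable $u$ then trivializes $E$ (§3).

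The second step is the main point. It works over any normal local base, which is why the rank of $V$ never appears. These two steps prove the Zariski form. Section 5 reuses the same two lemmas to obtain the Nisnevich form.

Because the base in §3 is so general, a short additional argument (§6) gives more.

**Theorem B.** *Let $A$ be ind-smooth over a Prüfer ring $R$, and let $G$ be a totally isotropic reductive group scheme over $A$. Then $H^1_{\rm Zar}(A,G)\to H^1_{\rm Zar}(\mathbb A^N_A,G)$ is bijective. If $R$ is Dedekind, the same holds for $H^1_{\rm Nis}$.*

The extension to $A$-groups was anticipated in [GL25]. With Popescu's theorem and Quillen patching, Theorem B gives [Čes22, Conjecture 3.6.1] for all regular rings whose local rings are unramified. I know of no earlier proof of this in mixed characteristic; compare the list of known cases in [Sta25].

### Sources of ideas

Rescaling goes back to Quillen and Roitman [Roi79]; see [Čes22, Proposition 5.1.10] for torsors. Liu [Liu26, §3] recently used it to extend torsors across the boundary of a curve. Lemma 1 is a one-point relative of the presentation lemmas in [Lin81], [GL23] and [PS24], and it uses Zariski's main theorem as in [ČF, §2]. Lemma 3 proves the case of purity that we need by the reflexive-sheaf argument of [CTS79] and [GL24]. Section 5 begins as in [GL23], and then replaces the fibration into curves used there by a single rational curve.

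## 2. Conventions and quoted results

Write $B_b=B[1/b]$. Torsors under reductive groups are affine and finitely presented. Hence torsors, and their sections, over a filtered colimit of rings descend to a finite stage. We call this *spreading out*.

For a local ring $O$, a *smooth local $O$-algebra* is the local ring $A$ of a smooth $O$-scheme at a point of the closed fibre. The ring $A/\mathfrak m_OA$ is regular local. If $O$ is a normal domain, so is $A$ [SP, 033C].

We use three general theorems, valid for a reductive group $G$ over any ring $B$.

**(Q) Quillen patching** [Čes22, Corollary 5.1.5]. A $G$-torsor over $B[t]$ descends to $B$ if, for every prime $\mathfrak p$, its restriction to $B_{\mathfrak p}[t]$ descends to $B_{\mathfrak p}$.

**(H) Horrocks' theorem** [ČF, Theorem 4.2]; see also [Čes24, Theorem 2.1(b)]. If $G$ is totally isotropic, a $G$-torsor over $\mathbb P^1_B$ that is trivial along $\infty$ is trivial over $\mathbb A^1_B$. Consequently, a torsor over $B[u]$ that is trivial over $B[u]_P$ for a monic $P$ is trivial: glue it to the trivial torsor over $\mathbb P^1_B\setminus\{P=0\}$.

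**(G) Beauville–Laszlo gluing** [Čes22, Proposition 4.2.2]. Let $B\to B'$ be a ring map, and let $b\in B$ be a nonzerodivisor in both rings, with $B/b\xrightarrow{\sim}B'/b$. Then $G$-torsors over $B$ are equivalent to pairs of $G$-torsors over $B_b$ and $B'$ with an isomorphism over $B'_b$. In particular, compatible sections glue.

For the Nisnevich form only, we also use the following.

**(V)** [Guo24, Theorem 1.3]. A generically trivial torsor under a reductive group over a valuation ring is trivial.

All four are also inputs to [GL25]. Finally, we need three standard facts about a valuation ring $V$.

* **(a)** If $A$ is a smooth local $V$-algebra, then $A_{\mathfrak m_VA}$ is a valuation ring. Indeed, it is essentially étale over a Gauss valuation ring $V[x_1,\dots,x_d]_{(\mathfrak m_V)}$, so [SP, 0ASJ] applies.
* **(b)** A finite module over a finite type $V$-algebra is finitely presented if it is $V$-flat, that is, $V$-torsion-free [SP, 053E].
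* **(c)** A reductive $V$-group $G$ is a closed subgroup of some $\mathrm{GL}_n$, with $\mathrm{GL}_n/G$ affine. To see this, descend $G$ to a finitely generated normal subring and apply [Tho87, Corollary 3.2] and [Alp14, Theorems 9.4.1 and 9.7.5].

## 3. The main step

**Lemma 1.** *Let $O$ be a local ring, $A$ a smooth local $O$-algebra, and $f\in\mathfrak m_A^2\setminus\mathfrak m_OA$. There are a local ring $S$ of $O[y_1,\dots,y_{d-1}]$, a local ring $A_0$ of $S[u]$, a local essentially étale $O$-map $A_0\to A$, and an element $g\in A_0$ such that*
$$gA=fA,\qquad A_0/gA_0\xrightarrow{\sim}A/gA,$$
*and $g$ divides, in $A_0$, a monic polynomial $P\in S[u]$.*

*Proof.* **The ring $S$.** Let $k$ be the residue field of $O$, and choose étale coordinates $x_1,\dots,x_d\in A$. The domain $A/\mathfrak m_OA$ is algebraic over $k[x_1,\dots,x_d]$. So, in this domain, the nonzero nonunit $f$ divides a nonconstant polynomial $\Phi\in k[x_1,\dots,x_d]$. Make Nagata's substitution $y_i=x_i-x_d^{e^i}$ for $i<d$, with $e$ large. Up to a scalar, $\Phi$ becomes monic in $x_d$ over $k[y]$.

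Let $S$ be the localization of $O[y]$ at the preimage of $\mathfrak m_A$, and let $\kappa$ be its residue field. Then $A/\mathfrak m_SA$ is essentially étale over $\kappa[x_d]$. Hence $\Phi$, and therefore $f$, is nonzero in it. So $Q=A/(\mathfrak m_S,f)$ is a finite local $\kappa$-algebra.

**A generator of $Q$.** Lift the separable closure of $\kappa$ in the residue field of $Q$ to a subfield $\kappa(\alpha)\subset Q$. There is $\beta\in\kappa(\alpha)$ such that $\theta=x_d+\beta$ separates the $\bar\kappa$-points of $Q$. If $\kappa$ is infinite, take a general $\kappa$-multiple of $\alpha$. If $\kappa$ is finite, then $\kappa(\alpha)$ is the whole residue field, and we make the residue of $\theta$ equal to $\alpha$.

Since $d\theta=dx_d$ generates $\Omega_{Q/\kappa}$, the finite map $\theta\colon\operatorname{Spec}Q\to\mathbb A^1_\kappa$ is unramified and universally injective. It is therefore a closed immersion, that is, $Q=\kappa[\theta]$. Adding $1$ if necessary, we make $\theta$ a unit.

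**The coordinate $u$.** By Zariski's main theorem, $A/fA=T_{\mathfrak n}$ for a finite $S$-algebra $T$ and a maximal ideal $\mathfrak n$. Write $T/\mathfrak m_ST=Q\times Q'$. Lift $(\theta,0)$ to $w\in T$, and lift the image of $w$ in $A/fA$ to $a\in A$. Map $S[u]$ to $T$ by $u\mapsto w$ and to $A$ by $u\mapsto a$. Let $\mathfrak q\subset S[u]$ be the preimage of $\mathfrak m_A$, and put $A_0=S[u]_{\mathfrak q}$.

The form $da$ generates $\Omega_{Q/\kappa}$, and $df\in\mathfrak m_A\Omega_{A/S}$. So $da$ generates $\Omega_{A/S}$, and $A_0\to A$ is essentially étale.

A prime of $T$ over $\mathfrak q$ contains $\mathfrak m_S$ but not $w$, so it equals $\mathfrak n$. Hence $A/fA=T\otimes_{S[u]}A_0$ is finite over $A_0$. The map $A_0\to A/fA$ is surjective modulo $\mathfrak m_S$, so it is surjective by Nakayama's lemma. Its kernel $I$ contains a monic polynomial $P\in S[u]$, because $w$ is integral over $S$.

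The surjection $A/IA\to A/fA=A_0/I$ is a local map of essentially étale $A_0/I$-algebras. It is thus faithfully flat, hence injective, and so $IA=fA$. As $A$ is local, some $g\in I$ generates this principal ideal. Faithful flatness of $A_0\to A$ gives $I=gA_0$. ∎

**Proposition 2.** *Let $O$ be a normal local domain, $G$ a totally isotropic reductive $O$-group, $A$ a smooth local $O$-algebra, and $f\in A\setminus\mathfrak m_OA$. A $G$-torsor $E$ over $A[t]$ that is trivial at $t=0$ and trivial over $A_f[t]$ is trivial.*

*Proof.* We may assume that $f$ is a nonunit. Replace $f$ by $f^2$ and apply Lemma 1. The rings $A$, $A_0$ and $\Lambda=S[u]$ are domains.

Choose a section $\varepsilon$ of $E$ at $t=0$ and a section $\tau$ over $A_g[t]=A_f[t]$. Multiplying $\tau$ by an element of $G(A_g)$, we arrange that $\tau(0)=\varepsilon$.

Apply (G) to $A_0[t]\to A[t]$ and $g$, and use $\tau$ to glue $E$ to the trivial torsor over $(A_0)_g[t]$. This descends $E$ and $\tau$ from $A$ to $A_0$. Since $\tau(0)=\varepsilon$, the section $\varepsilon$ descends too, by (G) for $A_0\to A$.

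Now recall that $g$ divides $P$, and spread out. For some $h\in\Lambda$ invertible in $A_0$, the torsor $E$ comes from a torsor $E_1$ over $\Lambda_h[t]$. It has a section $\varepsilon$ at $t=0$ and a section $\tau$ over $\Lambda_{hP}[t]$, with $\tau(0)=\varepsilon$.

Consider the subring
$$D=\Lambda+t\Lambda_h[t]=\bigcup_{n\ge0}\Lambda[t/h^n]\ \subset\ \Lambda_h[t].$$
We have $D_h=\Lambda_h[t]$, and evaluation at $t=0$ is a map $D\to\Lambda$ that is an isomorphism modulo $h$. By (G), the section $\varepsilon$ glues $E_1$ to the trivial torsor over $\Lambda$, giving a torsor $E_2$ over $D$. By (G) for $D_P\to\Lambda_P$, the section $\tau$ and the unit section glue to a section of $E_2$ over $D_P$.

Spreading out, $E_2$ descends for some $n$ to a torsor $E_3$ over
$$\Lambda[t']=S[t'][u],\qquad t'=t/h^n,$$
that is trivial after inverting $P$. Since $P$ is monic in $u$, (H) over the ring $S[t']$ shows that $E_3$ is trivial. So is its pullback $E$. ∎

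## 4. The Zariski form

**Lemma 3.** *Let $V$ be a valuation ring with residue field $k$, let $G$ be a reductive $V$-group, and let $M=(\mathbb P^1_V)^d$. Let $E$ be a generically trivial $G$-torsor over a quasi-compact open $U\subset M$ that meets $M_k$. Then $E$ extends to an open $U'\supset U$ such that $M_k\setminus U'$ has codimension at least $2$ in $M_k$. If $d=1$, then $U'=M$.*

*Proof.* **The generic fibre.** Let $K=\operatorname{Frac}V$. Only finitely many codimension-one points $z$ of $M_K$ lie outside $U$. For such a point, $U\cap\operatorname{Spec}\mathcal O_{M,z}$ is the generic point. So $E$ is trivial over $U\cap Y$ for some affine neighbourhood $Y\subset M$ of $z$, and we can glue $E$ to the trivial torsor over $Y$. We may therefore assume that $M_K\setminus U$ has codimension at least $2$ in $M_K$.

**Functions extend.** We claim that
$$\mathcal O(Y)=\mathcal O(Y\cap U)\quad\text{for every open }Y\subset M.\tag{$*$}$$
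It suffices to treat $Y=\operatorname{Spec}V'[x]_h$ in a standard chart, where $V'=V[1/c]$ with $0\ne c\in V$, and $h\in V[x]$ has a unit coefficient. Let $\varphi\in\mathcal O(Y\cap U)$. By normality of $M_K$, some $h^m\varphi$ lies in $K[x]$. The generic point $\eta$ of the closed fibre of $\mathbb A^d_{V'}$ lies in $Y$. It also lies in $U$, since it specializes to the generic point of $M_k$. By Gauss's lemma, $h^m\varphi\in K[x]\cap\mathcal O_{M,\eta}=V'[x]$. This proves $(*)$.

**Vector bundles extend.** Choose $G\subset\mathrm{GL}_n$ as in (c), and let $\mathcal V$ be the vector bundle associated with $E$. Extend $\mathcal V^\vee$ to a finitely presented sheaf on $M$ [SP, 01PD], and let $\mathcal F$ be the dual of that sheaf. Then $\mathcal F|_U=\mathcal V$, and locally on $M$ there is an exact sequence
$$0\to\mathcal F\to\mathcal O^r\to\mathcal I\to0,\qquad \mathcal I\subset\mathcal O^s.$$
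Both $\mathcal I$ and $\mathcal F$ are $V$-flat. By (b), $\mathcal I$ is finitely presented. So $\mathcal F$ is of finite type, and it is finitely presented by (b) again.

Flatness of $\mathcal I$ gives $\mathcal F_k\subset\mathcal O_{M_k}^r$. Thus $\mathcal F_k$ is torsion-free, and so it is free at the points of codimension at most $1$ in $M_k$. By the fibrewise flatness criterion, $\mathcal F$ is free at these points. Let $U'$ be the open set where $\mathcal F$ is locally free.

**The torsor extends.** Let $\mathcal P$ be the frame bundle of $\mathcal F|_{U'}$. The torsor $E$ corresponds to a section over $U$ of the affine morphism $\mathcal P/G\to U'$. By $(*)$, this section extends over $U'$, and hence so does $E$.

If $d=1$, then $U'\supset M_k$, so $U'=M$ by properness. ∎

**Proposition 4.** *Let $A$ be a smooth local algebra over a valuation ring $V$, and let $G$ be a totally isotropic reductive $V$-group. A generically trivial $G$-torsor $E$ over $A[t]$ that is trivial at $t=0$ is trivial.*

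*Proof.* By (a), $W=A_{\mathfrak m_VA}$ is a valuation ring. By Lemma 3, $E_{W[t]}$ extends to $\mathbb P^1_W$. The extension is trivial along $0$, so (H) in the coordinate $1/t$ shows that it is trivial along $\infty$. By (H) again, $E_{W[t]}$ is trivial. Hence $E$ is trivial over $A_f[t]$ for some $f\notin\mathfrak m_VA$, and Proposition 2 applies. ∎

**Passage to the limit.** Let $A$ be ind-smooth over a Prüfer ring $R$. Each local ring $A_{\mathfrak p}$ is a filtered colimit of smooth local algebras over the valuation ring $R_{\mathfrak p\cap R}$. In particular, it is a domain. Generic triviality means triviality after inverting a nonzero element, so it descends to a finite stage. Thus Proposition 4 also holds for $A_{\mathfrak p}$.

**Proof of Theorem A, Zariski form.** The zero section gives injectivity. For surjectivity we may take $N=1$, since polynomial rings over $A$ are again ind-smooth over $R$.

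Let $E$ be a Zariski-locally trivial torsor over $A[t]$. Over each $A_{\mathfrak p}[t]$ it is generically trivial and trivial at $t=0$, hence trivial by Proposition 4. By (Q), $E$ descends to $A$. It is then the pullback of $E|_{t=0}$, which is Zariski-locally trivial. ∎

## 5. The Nisnevich form

It remains to show that Nisnevich-locally trivial torsors are Zariski-locally trivial. Guo and Liu quote this from [GL23]. We deduce it from Lemmas 1 and 3 and an interpolation lemma.

**Lemma 5.** *Let $\kappa$ be a field and $M=(\mathbb P^1_\kappa)^d$. Let $Z\subset M$ be closed of codimension at least $2$, and suppose that $U=M\setminus Z$ has a rational point $p$. Given a finite set $\Sigma$ of closed points of $\mathbb P^1_\kappa$ and points $p_\sigma\in U(\kappa(\sigma))$, there is a $\kappa$-morphism $\gamma\colon\mathbb P^1_\kappa\to U$ with $\gamma(\sigma)=p_\sigma$ for all $\sigma\in\Sigma$.*

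*Proof.* For $d=1$, the set $Z$ is empty and this is interpolation by a rational function. For $d>1$, let $\pi$ forget the last coordinate. The complement of the open set $\pi(U)$ has codimension at least $2$, and $\pi(Z)$ is a proper closed subset. The geometric fibres of $Z$ over $\pi(U)$ are finite, say with at most $c$ points.

Enlarge $\Sigma$ to contain the finitely many $\sigma$ with $\#\kappa(\sigma)\le c$, prescribing the value $p$ at the new points. Add one more point, with a value outside $\pi^{-1}(\pi(Z))$. This is possible because a dense open of $M$ has points over every infinite or sufficiently large finite field containing $\kappa$.

By induction, there is $\gamma'\colon\mathbb P^1_\kappa\to\pi(U)$ with values $\pi(p_\sigma)$. By the last choice, $\gamma'^{-1}(\pi(Z))$ is finite. For each $\sigma\notin\Sigma$ in this set, the line over $\gamma'(\sigma)$ has more than $c$ points over $\kappa(\sigma)$. Choose one of them, $p_\sigma$, in $U$. Let $\gamma_d$ interpolate the last coordinates of all the $p_\sigma$. Then $\gamma=(\gamma',\gamma_d)$ avoids $Z$. ∎

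**Proposition 6.** *Let $A$ be a smooth local algebra over a valuation ring $V$, and let $G$ be a totally isotropic reductive $V$-group. Every generically trivial $G$-torsor $E$ over $A$ is trivial.*

*Proof.* By (a) and (V), $E$ is trivial over $A_f$ for some $f\notin\mathfrak m_VA$. We may assume that $f\in\mathfrak m_A^2$. By Lemma 1 and (G), $E$ descends to a torsor over $A_0$ that is trivial after inverting $P$. So we may assume that $A=A_0$. This is a local ring of $M=(\mathbb P^1_V)^d$, with coordinates $(y,u)$.

Choose an affine neighbourhood $Y\subset\mathbb A^{d-1}_V$ of the closed point of $\operatorname{Spec}S$ on which the coefficients of $P$ are regular. Since $P$ is monic,
$$U_1=(Y\times\mathbb P^1)\setminus\{P=0\}$$
is a quasi-compact open containing $Y\times\{\infty\}$. Spread $E$ out to an affine open $U_0\subset M$ such that it is trivial over $U_0\cap U_1$, and glue it to the trivial torsor over $U_1$. Lemma 3 extends the result to a torsor $\mathcal E$ over an open $U'$ whose complement in the closed fibre has codimension at least $2$.

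Consider the $A$-points $p=(y,u)$ of $U_0$ and $q=(y,\infty)$ of $U_1$. We have $p^*\mathcal E=E$. Let $\kappa$ now denote the residue field of $A$. Lemma 5 gives a map $\bar\gamma\colon\mathbb P^1_\kappa\to U'_\kappa$ with $\bar\gamma(0)=\bar p$ and $\bar\gamma(\infty)=\bar q$.

Each component of $\bar\gamma$ is a pair of coprime binary forms of equal degree. Lifting their coefficients gives $\gamma\colon\mathbb P^1_A\to M$. After translating each component by an element of $\mathfrak m_A$, we have $\gamma(0)=p$.

The open set $\gamma^{-1}(U')$ contains the closed fibre, so it is all of $\mathbb P^1_A$. Likewise, $\gamma(\infty)$ factors through $U_1$. Thus $\gamma^*\mathcal E$ is trivial along $\infty$. By (H), its restriction $E$ along $0$ is trivial. ∎

**End of the proof of Theorem A.** As in §4, Proposition 6 passes to the local rings of any ind-smooth $R$-algebra. A Nisnevich-locally trivial torsor is trivial over every residue field. So it is generically trivial over each local ring, and hence trivial there. Thus $H^1_{\rm Nis}=H^1_{\rm Zar}$ for both $A$ and $A[t_1,\dots,t_N]$, and the Nisnevich form follows from the Zariski form. ∎

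## 6. Groups defined only over $A$

This section proves Theorem B and is not needed for Theorem A.

We first show that *Proposition 2 holds for every totally isotropic reductive $A$-group $G$*. We use the standard device of equating two groups near the diagonal.

Write $A=\mathcal O_{X,x}$, where $X$ is smooth and affine over $O$ and $G$ extends to a reductive $X$-group. On $X_A=X\times_O\operatorname{Spec}A$, the two pullbacks of $G$ agree along the diagonal section. Their scheme of isomorphisms is smooth [SGA3, XXIV, 1.9], and the identity along the diagonal factors through an affine open of it, since $A$ is local. By [SP, 07M7], the two groups become isomorphic over an étale neighbourhood of the diagonal.

Let $B$ be the local ring of this neighbourhood at the closed point of the diagonal. The projections to $\operatorname{Spec}A$ and to $X$ give local maps $i,j\colon A\to B$. They have a common retraction $\delta$, and $i^*G\cong j^*G$.

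Through $i$, the ring $B$ is a smooth local algebra over the normal local domain $A$. Through $j$, the ring $B/i(\mathfrak m_A)B$ is faithfully flat over $A/\mathfrak m_OA$, because it is essentially étale over $X\otimes_O(A/\mathfrak m_A)$. Hence $j(f)\notin i(\mathfrak m_A)B$. Proposition 2, with base $A$, shows that the $i^*G$-torsor $j^*E$ has a section. So does $E=\delta^*j^*E$, which proves the claim.

The proof of Proposition 4 now works for $A$-groups, since Lemma 3 is applied there over $W$, where $G$ is defined. The passage to the limit also works: a reductive group over a local ring spreads out together with the subgroups $\mathbb G_m$ that witness total isotropy. So the proof at the end of §4 gives the Zariski assertion of Theorem B.

Finally, suppose that $R$ is Dedekind. By [ČF, Theorem 1.2], a generically trivial torsor under a totally isotropic reductive group over a local ring of a smooth $R$-scheme is trivial. Using this in place of Proposition 6 gives the Nisnevich assertion. ∎

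## References

* [Alp14] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014).
* [AHW] A. Asok, M. Hoyois, M. Wendt, *Affine representability results in $\mathbb A^1$-homotopy theory*, II, Geom. Topol. 22 (2018); III, Algebr. Geom. 7 (2020).
* [Čes22] K. Česnavičius, *Problems about torsors over regular rings*, Acta Math. Vietnam. 47 (2022); arXiv:2201.06424.
* [Čes24] K. Česnavičius, *Torsors on the complement of a smooth divisor*, arXiv:2204.08233.
* [ČF] K. Česnavičius, R. Fedorov, *Unramified Grothendieck–Serre for isotropic groups*, arXiv:2311.08660.
* [CTS79] J.-L. Colliot-Thélène, J.-J. Sansuc, *Fibrés quadratiques et composantes connexes réelles*, Math. Ann. 244 (1979).
* [Guo24] N. Guo, *The Grothendieck–Serre conjecture over valuation rings*, Compos. Math. 160 (2024).
* [GL23] N. Guo, F. Liu, *Grothendieck–Serre for constant reductive group schemes*, arXiv:2301.12460.
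* [GL24] N. Guo, F. Liu, *Purity and quasi-split torsors over Prüfer bases*, J. Éc. polytech. Math. 11 (2024), 187–246.
* [GL25] N. Guo, F. Liu, *The Bass–Quillen conjecture for torsors over valuation rings*, Int. Math. Res. Not. 2025, no. 11, rnaf142; arXiv:2503.10163.
* [LS80] Y. Lequain, A. Simis, *Projective modules over $R[X_1,\dots,X_n]$, $R$ a Prüfer domain*, J. Pure Appl. Algebra 18 (1980).
* [Lin81] H. Lindel, *On the Bass–Quillen conjecture concerning projective modules over polynomial rings*, Invent. Math. 65 (1981).
* [Liu26] F. Liu, *The unramified Grothendieck–Serre conjecture*, arXiv:2609.20015.
* [PS24] I. Panin, A. Stavrova, *Constant case of the Grothendieck–Serre conjecture in mixed characteristic*, arXiv:2412.11723.
* [Roi79] M. Roitman, *On projective modules over polynomial rings*, J. Algebra 58 (1979).
* [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes*, tome III.
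* [SP] *The Stacks Project*, cited by tag.
* [Sta22] A. Stavrova, *$\mathbb A^1$-invariance of non-stable $K_1$-functors in the equicharacteristic case*, Indag. Math. 33 (2022).
* [Sta25] A. Stavrova, *On the generalized Bass–Quillen conjecture in dimension 2*, arXiv:2512.18868.
* [Tho87] R. W. Thomason, *Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes*, Adv. Math. 65 (1987).
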